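\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Err}{Err}
\newcommand{\Hom}{{\rm Hom}}
\newcommand{\End}{{\rm End}}
\newcommand{\eval}[2]{\langle #1,\,#2\rangle}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\ii}{\mathrm{i}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{Construction}[theorem]{Construction}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
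\title[Discrete vector bundles on unordered complexes]{Discrete Vector Bundles with Connection\\ on Unordered Simplicial Complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Berwick-Evans, Hirani and Schubel constructed a calculus of bundle-valued cochains that depends on a local ordering of the vertices. We remove the ordering and determine what this costs. For every discrete vector bundle with connection we construct an exterior covariant derivative and a wedge product that extend those of discrete exterior calculus, commute with all simplicial maps, and satisfy the Leibniz rule up to an explicit term linear in the curvature. The construction uses $k+1$ fibers on each $k$-simplex, which for complex bundles and $k\ge2$ is the least possible number. In dimension $n\ge 2$, one fiber per simplex suffices for orthogonal and unitary connections whose triangle holonomies rotate by less than $\frac\pi4+\frac32\arcsin\frac1{n-1}$, and this angle is optimal for every $n$. The curvature term in the Leibniz rule cannot be removed, however many fibers are used. Finally, we characterize the discrete bundles of Christiansen and Hu that admit a product satisfying the exact Leibniz rule.
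\end{abstract}

\maketitle

\section{Introduction}

A mesh comes with no preferred numbering of its vertices, and the operators built on it should ideally not need one. Discrete exterior calculus (DEC)~\cite{Hirani} meets this standard. Its exterior derivative and wedge product are defined on any simplicial complex and commute with every simplicial map. In particular they respect the symmetries of the mesh.

For forms with values in a vector bundle the situation is different. The calculus of Berwick-Evans, Hirani and Schubel~\cite{BHS} reproduces the algebraic identities of smooth geometry, but it requires a local ordering, and its pullbacks are defined for order-preserving maps. Those authors find that antisymmetrizing their product breaks the Leibniz rule~\cite[\S5.2]{BHS}. They also leave open the definition of a product in the unordered framework of Christiansen and Hu~\cite{CH}; see~\cite[\S7.1]{BHS}.

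This paper removes the ordering from the main theorem of~\cite{BHS}. The statement one would like, namely the same theorem with the ordering deleted, is false for two independent reasons. At large curvature one fiber per simplex is not enough, and even at small curvature the Leibniz rule needs a correction. We prove a version for all bundles and all simplicial maps, together with lower bounds showing that both changes are forced.

\subsection*{Review of the ordered theory}
A \emph{discrete vector bundle with connection} $E$ of rank $r\geq 1$ over a simplicial complex $X$ consists of $r$-dimensional real or complex vector spaces $E_i$ at the vertices and isomorphisms $U_{ij}=U_{ji}^{-1}\colon E_j\to E_i$ along the edges. It is \emph{flat} if the holonomy $U_{ij}U_{jk}U_{ki}$ of each triangle is the identity. When $X$ is locally ordered, an $E$-valued cochain in the sense of~\cite{BHS} takes its value on a simplex in the fiber at the lowest vertex. For such a $k$-cochain $\alpha$ and a scalar $l$-cochain $w$, one sets
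\begin{align*}
\eval{d_\nabla\alpha}{[0\dots k{+}1]}&=U_{01}\eval{\alpha}{[1\dots k{+}1]}+\sum_{j=1}^{k+1}(-1)^j\eval{\alpha}{[0\dots\hat\jmath\dots k{+}1]},\\
\eval{\alpha\smile w}{[0\dots k{+}l]}&=\eval{\alpha}{[0\dots k]}\,\eval{w}{[k\dots k{+}l]}.
\end{align*}
Theorem~1.1 of~\cite{BHS} gives the Leibniz rule
\begin{equation}\label{eq:exact}
d_\nabla(\alpha\smile w)=d_\nabla\alpha\smile w+(-1)^k\alpha\smile dw,
\end{equation}
naturality of both operations, the identity $d_\nabla d_\nabla\alpha=F\smile\alpha$, and the Bianchi identity. The ordering enters twice. The lowest vertex selects a fiber, and the highest vertex is where a function $w$ is evaluated in the product $\alpha\smile w$. We will replace these two choices separately.

\subsection*{Statement of results}
Our cochains take their value on a simplex $\sigma$ in a vector space $V_\sigma$ built from $E|_\sigma$. There are two models. The smaller one requires a spectral gap condition that we call \emph{admissibility} (Definition~\ref{def:adm}). It is preserved by pullback and holds for all connections near a flat one.

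\begin{theorem}[Order-free discretization]\label{thm:main}
Let $E$ be a discrete vector bundle with connection of rank $r$ over an unordered simplicial complex $X$. We construct spaces $C^k(X;E)$ of cochains in
\begin{enumerate}[label=(\alph*)]
\item the \emph{full model}, defined for every $E$, in which $V_\sigma=\bigoplus_{i\in\sigma}E_i$;
\item the \emph{reduced model}, defined for admissible $E$, in which $\dim V_\sigma=r$.
\end{enumerate}
In each model, and for every simplicial map $f\colon Y\to X$, there are gauge covariant operations
\begin{align*}
d_\nabla&\colon C^k(X;E)\to C^{k+1}(X;E),\\
\wedge&\colon C^k(X;E)\times C^l(X)\to C^{k+l}(X;E),\\
\wedge&\colon C^k(X;\Hom(E))\times C^l(X;E)\to C^{k+l}(X;E),\\
d_{\nabla^\Hom}&\colon C^k(X;\Hom(E))\to C^{k+1}(X;\Hom(E)),\\
f^*&\colon C^k(X;E)\to C^k(Y;f^*E),
\end{align*}
and a curvature $F\in C^2(X;\Hom(E))$, such that for $\alpha\in C^k(X;E)$ and $w\in C^l(X)$:
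\begin{enumerate}[label=(\roman*)]
\item the Leibniz rule takes the form (Proposition~\ref{prop:leibniz})
\[
d_\nabla(\alpha\wedge w)=d_\nabla\alpha\wedge w+(-1)^k\alpha\wedge dw+m(F,\alpha,w),
\]
where $m$ is the local trilinear operation~\eqref{eq:m}, which is zero for $l=0$;
\item $f^*(\alpha\wedge w)=f^*\alpha\wedge f^*w$ and $f^*d_\nabla=d_{f^*\nabla}f^*$ (Proposition~\ref{prop:natural});
\item $d_\nabla d_\nabla\alpha=F\wedge\alpha$, and $F=0$ if and only if $E$ is flat (Propositions~\ref{prop:CH} and~\ref{prop:flat});
\item $d_{\nabla^\Hom}F=0$ (Proposition~\ref{prop:CH}).
\end{enumerate}
For the trivial line bundle, the reduced model is the cochain complex of DEC with its wedge product, and the full model contains it (Proposition~\ref{prop:flat} and Example~\ref{ex:dec}).
\end{theorem}

Our second result determines when the reduced model is available and shows that the full model cannot be made smaller. Call $E$ \emph{metric} if its fibers have inner products and the $U_{ij}$ are isometries. In that case let $\theta(E)\in[0,\pi]$ be the least angle such that every eigenvalue of every triangle holonomy is $e^{\ii\phi}$ with $|\phi|\le\theta(E)$. For $n\ge2$ put
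\begin{equation}\label{eq:theta}
\theta_n:=\frac\pi4+\frac32\arcsin\frac1{n-1}.
\end{equation}
Thus $\theta_2=\pi$, $\theta_3=\pi/2$, $\theta_4\approx74.2^\circ$, and the sequence decreases. By a \emph{natural fiber} we mean any choice of $V_\sigma$ that is continuous in the connection, is equivariant under gauge transformations and permutations of the vertices, and contains the parallel sections when $E|_\sigma$ is flat (Definition~\ref{def:fiber}).

\begin{theorem}[Optimal size]\label{thm:size}
Let $n\ge2$.
\begin{enumerate}
\item Every metric bundle with $\theta(E)<\theta_n$ over a complex of dimension at most $n$ is admissible.
\item On the $n$-simplex there is no natural fiber of dimension $r$ defined for all metric bundles of rank $r$ with $\theta(E)\le\theta_n$, provided that $r\ge2^{\lfloor(n-1)/2\rfloor}$ over $\CC$, or $r\ge2^{\lfloor(n+1)/2\rfloor}$ over $\R$.
\item For every $r$, a natural fiber defined for all complex metric bundles of rank $r$ on the $n$-simplex has dimension at least $(n+1)r$.
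\end{enumerate}
\end{theorem}

One might hope to remove the term $m(F,\alpha,w)$ by a better product, a better derivative, or larger spaces $V_\sigma$. None of these works. A \emph{natural calculus} (Definition~\ref{def:calculus}) is any theory with finite-dimensional value spaces $V_\sigma$ that extends the complex of DEC, has a unital product, is gauge covariant, depends smoothly on the connection, and satisfies~(ii).

\begin{theorem}[The curvature term is necessary]\label{thm:nogo}
Let $E^\epsilon$ be the complex line bundle on the tetrahedron $\{0,1,2,3\}$ with $U_{12}=e^{\ii\epsilon}$ and trivial transport along the other five edges. In no natural calculus is the error in the Leibniz rule~\eqref{eq:exact} for $E^\epsilon$ of order $o(\epsilon)$ as $\epsilon\to0$.
\end{theorem}

The error in Theorem~\ref{thm:main}(i) is $O(\epsilon)$, so its order is optimal. Dimension three is the first in which Theorem~\ref{thm:nogo} holds; see Remark~\ref{rem:dimtwo}.

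Our product makes sense for all discrete bundles of Christiansen and Hu (\emph{CH-bundles}), where the spaces $V_\sigma$ are part of the data. It leads to an answer to the question in~\cite[\S7.1]{BHS}. A \emph{partition of unity} is a family of endomorphisms $P^\sigma_v$ of $V_\sigma$, indexed by the vertices $v\in\sigma$, with $\sum_vP_v^\sigma=\Id$ for each $\sigma$.

\begin{theorem}[Products on CH-bundles]\label{thm:CH}
Every CH-bundle has a local unital product with scalar cochains that satisfies Theorem~\ref{thm:main}(i). It has one that satisfies the exact rule~\eqref{eq:exact} if and only if its curvature commutes with some partition of unity.
\end{theorem}

The Leibniz rule of~\cite{BHS} is the special case in which the partition of unity is concentrated at the highest vertex (Example~\ref{ex:ordered}).

\subsection{Related work}
Christiansen and Hu~\cite{CH} work on unordered complexes, starting from fibers on all cells. The derivative, the homomorphism-valued cochains and the Bianchi identity in \S\ref{sec:systems} are theirs. What we add is the passage from vertex data to such fibers, the products, and naturality. Braune, Tong, Gay-Balmaz and Desbrun~\cite{BTGD} average the ordered derivative over the vertices and obtain Bianchi identities and convergence under refinement. The cochains of our full model are their functions of simplex--vertex pairs.

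One can avoid an ordering and keep exact identities by using non-alternating functions of vertex tuples with repetitions. This is done by Dimakis and M\"uller-Hoissen~\cite{DMH} and recently by Prots~\cite{Prots}. There a single edge carries cochains of every degree, so Theorem~\ref{thm:nogo} does not apply. A correction of the shape $m(F,\alpha,w)$ is familiar from curved $A_\infty$-algebras, which Nikolov and Zahariev~\cite{NZ,Zahariev} construct on matrix-valued cochains by transfer from differential forms. Our product is Whitney's formula for elementary forms~\cite{Whitney}, with differentials replaced by commutators as in Connes~\cite{Connes}.

The interpolation of lattice gauge fields of small curvature goes back to L\"uscher~\cite{Luscher} and to Phillips and Stone~\cite{PS}; for line bundles see Kn\"oppel and Pinkall~\cite{KP}. Rounding the matrix $(\sqrt{\lambda_i\lambda_j}\,U_{ij})$ to a projection is a standard device for almost flat bundles and approximate cocycles, e.g.,~\cite{CGM,MY,SP}. The reduced model is built on this device, and our contribution to it is the exact range of validity in each dimension. The extremal examples are equi-isoclinic subspaces in the sense of Lemmens and Seidel~\cite{LS}.

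\section{Background}

\subsection{Simplicial complexes and scalar cochains}
Complexes are finite, and the scalars are $\K=\R$ or $\CC$. We identify a simplex $\sigma$ with the complex of its faces and write $\#\sigma$ for its number of vertices. A point $\lambda$ of the realization $|\sigma|$ is given by barycentric coordinates $(\lambda_i)_{i\in\sigma}$, and $c(\sigma)$ is the barycenter. The relative orientation of two oriented simplices, equal or incident in codimension one, is $o(\tau,\sigma)$.

We put $U_{ii}=\Id$. For a simplicial map $f\colon Y\to X$, the bundle $f^*E$ has fibers $E_{f(a)}$ and transports $U_{f(a)f(b)}$, and the realization of $f$ is given by $(|f|\mu)_i=\sum_{f(a)=i}\mu_a$.

A scalar cochain $w\in C^l(X)$ is an alternating function $w(v_0,\dots,v_l)$ of vertices, taken to be zero if they lie in no common simplex. For vertices of one simplex, distinct or not,
\[
dw(v_0,\dots,v_{l+1})=\sum_j(-1)^jw(v_0,\dots,\hat v_j,\dots,v_{l+1}).
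\]
The indicator function of a vertex $v$ is $e_v\in C^0(X)$.

\subsection{Coefficient systems and their curvature}\label{sec:systems}

\begin{definition}
A \emph{coefficient system} $V$ on $X$ consists of finite-dimensional vector spaces $V_\sigma$, $\sigma\in X$, and linear maps $T_{\sigma\tau}\colon V_\tau\to V_\sigma$ for the facets $\tau$ of each $\sigma$. It is a \emph{CH-bundle} if these maps are invertible. A cochain $\alpha\in C^k(X;V)$ assigns to each oriented $k$-simplex a vector $\eval\alpha\sigma\in V_\sigma$ that changes sign with the orientation. Its derivative is
\[
\eval{d_\nabla\alpha}{\sigma}:=\sum_{\tau\text{ facet of }\sigma}o(\tau,\sigma)\,T_{\sigma\tau}\eval\alpha\tau .
\]
\end{definition}

An operation on cochains is \emph{local} if its value on $\sigma$ depends only on the restrictions of its arguments to $\sigma$. Let $C^k(X;\Hom(V))$ be the space of local linear operators $B$ of degree $k$ on $C^\bullet(X;V)$. Such an operator amounts to a homomorphism $B_{\sigma\rho}\colon V_\rho\to V_\sigma$ for each oriented pair $\rho\subset\sigma$ of codimension~$k$. These are the homomorphism-valued cochains on the cubical refinement used in~\cite{CH} and~\cite[\S7]{BHS}. With $[\ ,\ ]$ the graded commutator, define
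\[
B\wedge\alpha:=B\alpha,\qquad d_{\nabla^\Hom}B:=[d_\nabla,B],\qquad F:=d_\nabla^2 .
\]
If $\tau$ and $\tau'$ are the two simplices between $\rho$ and $\sigma$, then $F_{\sigma\rho}=\pm(T_{\sigma\tau}T_{\tau\rho}-T_{\sigma\tau'}T_{\tau'\rho})$.

\begin{proposition}[Christiansen--Hu]\label{prop:CH}
We have $d_\nabla d_\nabla\alpha=F\wedge\alpha$ and $d_{\nabla^\Hom}F=0$.
\end{proposition}
\begin{proof}
The first identity is the definition of $F$, and the second is $[d_\nabla,d_\nabla^2]=0$.
\end{proof}

By definition, the product $B\wedge\alpha$ satisfies the exact Leibniz rule.

\section{Fibers over simplices}

We now build coefficient systems from a discrete vector bundle $E$. Both constructions replace the lowest vertex by an average.

\subsection{The averaging operator}
Let $\Gamma(\sigma;E)=\bigoplus_{i\in\sigma}E_i$. For $\lambda\in|\sigma|$ define an endomorphism of this space by
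\[
(M_\lambda s)_i:=\sum_{j\in\sigma}\lambda_jU_{ij}s_j .
\]
If $E|_\sigma$ is flat, $M_\lambda$ is a projection onto the $r$-dimensional space of \emph{parallel sections}, those with $s_i=U_{ij}s_j$ for all $i,j$.

\begin{lemma}\label{lem:intertwine}
Let $f\colon\tau\to\sigma$ be any simplicial map between simplices, $\mu\in|\tau|$ and $\lambda=|f|\mu$. The pullback $f^*\colon\Gamma(\sigma;E)\to\Gamma(\tau;f^*E)$ satisfies $f^*M_\lambda=M_\mu f^*$. For each $z\ne0$ it restricts to an isomorphism between the generalized $z$-eigenspaces of $M_\lambda$ and $M_\mu$, taken after complexification.
\end{lemma}
\begin{proof}
Define $G\colon\Gamma(\tau;f^*E)\to\Gamma(\sigma;E)$ by $(Gs)_i=\sum_a\mu_aU_{i\,f(a)}s_a$. Then $Gf^*=M_\lambda$ and $f^*G=M_\mu$. Hence $f^*$ and $G$ intertwine the two operators, and both composites are invertible on the generalized $z$-eigenspaces.
\end{proof}

\begin{definition}\label{def:adm}
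The bundle $E$ is \emph{admissible} if for every $\sigma\in X$ and $\lambda\in|\sigma|$ there is $t>0$ such that exactly $r$ eigenvalues of $M_\lambda$, counted with algebraic multiplicity, have real part greater than $t$, and the others have real part less than $t$. We write $\Pi_\lambda$ for the spectral projection belonging to these $r$ eigenvalues and $\cE_\lambda\subset\Gamma(\sigma;E)$ for its image.
\end{definition}

The projection does not depend on $t$, and it is real if $E$ is real. By Lemma~\ref{lem:intertwine}, pullbacks of admissible bundles are admissible. By compactness of $|X|$, every connection close enough to a flat one is admissible with $t=1/2$.

\begin{proposition}\label{prop:interp}
If $E$ is admissible, the spaces $\cE_\lambda$ form a vector bundle $\cE(E)$ over $|X|$ with a connection, smooth on each closed simplex. For every simplicial map $f$, pullback of sections is a connection-preserving isomorphism $|f|^*\cE(E)\cong\cE(f^*E)$. If $E|_\sigma$ is flat, then over $|\sigma|$ this bundle is the constant bundle of parallel sections with its trivial connection.
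\end{proposition}
\begin{proof}
Locally in $\lambda\in|\sigma|$, the projection $\Pi_\lambda$ is the integral of the resolvent of $M_\lambda$ over a fixed contour, so it is smooth. On its image $M_\lambda$ is invertible, and
\begin{equation}\label{eq:conn}
\nabla^\cE s:=\Pi\,ds+\tfrac12M^{-1}\Pi\,(dM)\,s
\end{equation}
defines a connection, where $d$ is the derivative in $\lambda$. By Lemma~\ref{lem:intertwine}, $f^*$ is an isomorphism $\cE_{|f|\mu}\to\cE_\mu$. It is independent of $\mu$ and intertwines $M$ and $\Pi$, hence also $dM$ and~\eqref{eq:conn}. For inclusions of faces this gives the gluing isomorphisms, and for general $f$ it gives naturality. If $E|_\sigma$ is flat and $s$ is a fixed parallel section, then $M_\lambda s=s$ for all $\lambda$. So $(dM)s=0$ and $\nabla^\cE s=0$.
\end{proof}

\begin{remark}\label{rem:metric}
If $E$ is metric and $\lambda$ is interior, $M_\lambda$ is self-adjoint for $\eval{s}{s'}_\lambda=\sum_i\lambda_i\eval{s_i}{s_i'}$. With $\Lambda=\operatorname{diag}(\lambda_i)$, formula~\eqref{eq:conn} becomes $\Pi(ds+\frac12\Lambda^{-1}d\Lambda\,s)$, which preserves this inner product. This is the purpose of the second term.
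\end{remark}

\subsection{The two models}

\begin{Construction}[Full model]
For any $E$, let $V_\sigma=\Gamma(\sigma;E)$ and
\[
(T_{\sigma\tau}s)_i=\frac1{\#\tau}\sum_{j\in\tau}U_{ij}s_j,\qquad i\in\sigma.
\]
\end{Construction}

\begin{Construction}[Reduced model]
For admissible $E$, let $V_\sigma=\cE_{c(\sigma)}\subset\Gamma(\sigma;E)$, and let $T_{\sigma\tau}$ be parallel transport in $\cE(E)$ along the segment from $c(\tau)$ to $c(\sigma)$. This is a CH-bundle of rank $r$.
\end{Construction}

In either model we write $C^k(X;E)$ and $C^k(X;\Hom(E))$ for the spaces of \S\ref{sec:systems}. At a vertex $V_i=E_i$. No choices were made, so isomorphisms of bundles, and in particular gauge transformations, induce isomorphisms of coefficient systems.

\begin{definition}\label{def:pullback}
Let $f\colon Y\to X$ be simplicial and $\alpha\in C^k(X;E)$. If $f$ is injective on the $k$-simplex $\tau$, it identifies $V_\tau(f^*E)$ with $V_{f(\tau)}(E)$, and we set $\eval{f^*\alpha}{\tau}:=\eval{\alpha}{f(\tau)}$. Otherwise $\eval{f^*\alpha}{\tau}:=0$.
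\end{definition}

\begin{proposition}\label{prop:flat}
In either model, $F=0$ if and only if $E$ is flat. For flat $E$, the reduced model consists of the parallel sections, with $T_{\sigma\tau}$ given by parallel extension, and it is a subsystem of the full model.
\end{proposition}
\begin{proof}
Suppose $E$ is flat. The description of the reduced model follows from Proposition~\ref{prop:interp}, and the full $T_{\sigma\tau}$ also extends parallel sections. In both models $T_{\sigma\tau}T_{\tau\rho}s$ has components $\frac1{\#\rho}\sum_{j\in\rho}U_{ij}s_j$. This is independent of $\tau$, so $F=0$.

Conversely, suppose $F=0$ and let $\sigma=[0,1,2]$ be a triangle. In the full model, for a section $s$ supported at the vertex $2$, the component of $\eval{Fs}{\sigma}$ in $E_0$ is $\frac12(U_{01}U_{12}-U_{02})s_2$. So $E|_\sigma$ is flat. In the reduced model, $g_i:=T_{\sigma,ij}T_{ij,i}$ is independent of $j$. A bundle on an edge is flat, so $U_{ij}=T_{ij,i}^{-1}T_{ij,j}=g_i^{-1}g_j$, and again $E|_\sigma$ is flat.
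\end{proof}

\begin{remark}
For flat $E$ and any local ordering, evaluation at the lowest vertex identifies the reduced complex with that of~\cite{BHS}. It therefore computes twisted cohomology. The full complex has an extra summand, with values in $\ker M_{c(\sigma)}$ and zero differential.
\end{remark}

\section{The wedge product}

\subsection{Products from partitions of unity}
Let $V$ be any coefficient system. A partition of unity defines local operators of degree zero by $\eval{P_v\alpha}{\sigma}=P_v^\sigma\eval\alpha\sigma$, where $P_v^\sigma:=0$ for $v\notin\sigma$. Put $D_v:=[d_\nabla,P_v]$. Then
\begin{equation}\label{eq:PD}
\sum_vP_v=\Id,\qquad\sum_vD_v=0,\qquad[d_\nabla,D_v]=[F,P_v].
\end{equation}

\begin{definition}\label{def:wedge}
For $\alpha\in C^k(X;V)$, $w\in C^l(X)$ and $B\in C^2(X;\Hom(V))$, define
\begin{gather}
L_w:=\sum_{v_0,\dots,v_l}w(v_0,\dots,v_l)\,P_{v_0}D_{v_1}\cdots D_{v_l},\qquad\alpha\wedge w:=(-1)^{kl}L_w\alpha,\label{eq:L}\\
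m(B,\alpha,w):=\sum_{j=1}^l(-1)^{kl+j-1}\sum_{v_0,\dots,v_l}w(v_0,\dots,v_l)\,P_{v_0}D_{v_1}\cdots[B,P_{v_j}]\cdots D_{v_l}\,\alpha,\label{eq:m}
\end{gather}
where $[B,P_{v_j}]$ stands in place of $D_{v_j}$.
\end{definition}

All factors are local, so the value on $\sigma$ can be computed after restricting to $\sigma$. In particular only tuples of vertices of $\sigma$ contribute to it. The product is \emph{unital}, meaning $\alpha\wedge1=\alpha$.

\begin{proposition}[Leibniz rule]\label{prop:leibniz}
For any coefficient system and partition of unity,
\[
d_\nabla(\alpha\wedge w)=d_\nabla\alpha\wedge w+(-1)^k\alpha\wedge dw+m(F,\alpha,w).
\]
\end{proposition}
\begin{proof}
By locality we may assume that $X$ is a simplex. Insert the formula for $dw$ into~\eqref{eq:L}. The term that omits $v_j$ vanishes for $j\ge1$, because $\sum D_{v_j}=0$. Since $\sum P_{v_0}=\Id$, we are left with
\[
L_{dw}=\sum_{v_0,\dots,v_l}w(v_0,\dots,v_l)\,D_{v_0}\cdots D_{v_l}.
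\]
The graded commutator with $d_\nabla$ is a derivation, so~\eqref{eq:PD} gives
\[
[d_\nabla,P_{v_0}D_{v_1}\cdots D_{v_l}]=D_{v_0}\cdots D_{v_l}+\sum_{j=1}^l(-1)^{j-1}P_{v_0}D_{v_1}\cdots[F,P_{v_j}]\cdots D_{v_l}.
\]
Hence $d_\nabla L_w\alpha=(-1)^lL_wd_\nabla\alpha+L_{dw}\alpha+(-1)^{kl}m(F,\alpha,w)$. Multiply by $(-1)^{kl}$.
\end{proof}

There is a closed formula when each $P_v^\sigma$ is a scalar. Write $p_\sigma=\sum_vP_v^\sigma\,v$, a formal combination of vertices, and extend $w$ multilinearly.

\begin{lemma}\label{lem:flags}
For a scalar partition of unity,
\[
\eval{\alpha\wedge w}{\sigma}=\sum o([x_0\dots x_{k+l}],\sigma)\;T_x\eval{\alpha}{[x_0\dots x_k]}\;w(p_{\sigma_k},\dots,p_{\sigma_{k+l}}).
\]
The sum is over flags $\sigma_k\subset\dots\subset\sigma_{k+l}=\sigma$ with $\dim\sigma_j=j$. For each flag, $x$ is any ordering of $\sigma$ with $\sigma_j=\{x_0,\dots,x_j\}$, and $T_x=T_{\sigma_{k+l}\sigma_{k+l-1}}\cdots T_{\sigma_{k+1}\sigma_k}$.
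\end{lemma}
\begin{proof}
Expand the commutators in~\eqref{eq:L} from left to right. Terms containing $P_{v_{j-1}}P_{v_j}$ cancel, because these operators commute and $w$ is alternating. Thus
\[
L_w=\sum w(v_0,\dots,v_l)\,P_{v_0}d_\nabla P_{v_1}\cdots d_\nabla P_{v_l}.
\]
Along a flag oriented by $x$, the $l$ derivatives contribute the sign $(-1)^{(k+1)+\dots+(k+l)}=(-1)^{kl+l(l+1)/2}$. This is cancelled by the sign in~\eqref{eq:L} and by reversing the arguments of $w$.
\end{proof}

\begin{example}[The ordered theory]\label{ex:ordered}
On a locally ordered complex take $V_\sigma=E_{\min\sigma}$, $T_{\sigma\tau}=U_{\min\sigma,\min\tau}$ and $p_\sigma=\max\sigma$. Then $d_\nabla$ is the derivative of~\cite{BHS}. Only the flag of initial segments contributes in Lemma~\ref{lem:flags}, so $\alpha\wedge w=\alpha\smile w$. Moreover $F_{\sigma\rho}=0$ unless $\rho$ is obtained by deleting the two lowest vertices of $\sigma$, and in that case $\max\rho=\max\sigma$. So $[F,P_v]=0$, and Proposition~\ref{prop:leibniz} becomes~\eqref{eq:exact}.
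\end{example}

\begin{example}[The wedge product of Theorem~\ref{thm:main}]\label{ex:dec}
In both of our models we use the \emph{barycentric} partition $P^\sigma_v=1/\#\sigma$. Since $w$ is alternating,
\[
w(p_{\sigma_k},\dots,p_{\sigma_{k+l}})=\frac{k!}{(k+l+1)!}\sum_{j=0}^kw(x_j,x_{k+1},\dots,x_{k+l}).
\]
A flag together with a vertex of $\sigma_k$ corresponds to the $k!$ orderings in which that vertex is $x_k$. Summing over all orderings $x$ of $\sigma$, we obtain
\[
\eval{\alpha\wedge w}{\sigma}=\frac1{(k+l+1)!}\sum_xo([x_0\dots x_{k+l}],\sigma)\;T_x\eval{\alpha}{[x_0\dots x_k]}\;w(x_k,\dots,x_{k+l}).
\]
When the transports are identities, this is the antisymmetrized cup product of DEC.
\end{example}

\subsection{Naturality}

\begin{proposition}\label{prop:natural}
In both models, $f^*d_\nabla=d_{f^*\nabla}f^*$ and $f^*(\alpha\wedge w)=f^*\alpha\wedge f^*w$ for every simplicial map $f\colon Y\to X$.
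\end{proposition}
\begin{proof}
Let $\alpha$ have degree $k$ and let $\tau$ be a $(k+1)$-simplex of $Y$. If $f$ is injective on $\tau$, the first identity holds on $\tau$ because the models respect isomorphisms. If $\dim f(\tau)<k$, both sides vanish. Otherwise we can write $\tau=[a,b,\dots]$, where $f(a)=f(b)$ is the only coincidence. Then $\eval{f^*d_\nabla\alpha}{\tau}=0$ and
\[
\eval{d_{f^*\nabla}f^*\alpha}{\tau}=T_{\tau,\tau\setminus a}\,y-T_{\tau,\tau\setminus b}\,y,\qquad y=\eval{\alpha}{[f(b),\dots]}\in V_{f(\tau)},
\]
with the identifications of Definition~\ref{def:pullback}. In the full model both terms equal the pullback of the section $M_{c(f(\tau))}y$. In the reduced model they are equal by Proposition~\ref{prop:interp}, since $|f|$ maps the segments from $c(\tau\setminus a)$ and from $c(\tau\setminus b)$ to $c(\tau)$ onto the same path.

For the product, put $\tilde P_v=\sum_{f(a)=v}P_a$. Then $f^*P_v=\tilde P_vf^*$: on a collapsed simplex both sides vanish, and on any other simplex the weights agree. By the first part, $f^*D_v=[d_{f^*\nabla},\tilde P_v]f^*$. Substituting in~\eqref{eq:L} gives $f^*L_w=L_{f^*w}f^*$.
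\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\subsection{The exact Leibniz rule on CH-bundles}
Consider any local unital bilinear product $\alpha\cdot w$, and let
\[
\Err(\alpha,w):=d_\nabla(\alpha\cdot w)-d_\nabla\alpha\cdot w-(-1)^k\alpha\cdot dw.
\]
Put $P_v\alpha:=\alpha\cdot e_v$. By locality, $\eval{P_v\alpha}{\sigma}$ depends only on $\eval\alpha\sigma$ and vanishes if $v\notin\sigma$. By unitality, $\sum P_v=\Id$. So the $P_v$ form a partition of unity. Expanding the right side shows that
\begin{equation}\label{eq:err}
[F,P_v]\alpha=d_\nabla\Err(\alpha,e_v)+\Err(d_\nabla\alpha,e_v)+(-1)^k\Err(\alpha,de_v).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:CH}]
The first claim is Proposition~\ref{prop:leibniz} for the barycentric partition. If some partition commutes with $F$, then~\eqref{eq:m} vanishes for it, so the corresponding product satisfies the exact rule. The converse follows from~\eqref{eq:err}.
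\end{proof}

\begin{corollary}
For a CH-bundle of rank one, consider the equivalence relation on simplices generated by $\sigma\sim\rho$ whenever $F_{\sigma\rho}\ne0$. A local unital product with the exact Leibniz rule exists if and only if the simplices in each class have a common vertex.
\end{corollary}
\begin{proof}
The $P_v^\sigma$ are scalars, and they commute with $F$ exactly when $p_\sigma$ is constant on each class. The common value is nonzero and supported on the common vertices. Conversely, any common vertex can serve as this value.
\end{proof}

\section{The optimal size of the fibers}

This section proves Theorem~\ref{thm:size}. For $n\ge2$ put $\kappa_n=\sqrt{(n-1)/2n}$. The angle $\phi=\frac\pi4+\frac12\arcsin\frac1{n-1}$ has $\sin\phi=1/(2\kappa_n)$, and $\theta_n=3\phi-\frac\pi2$. Therefore
\begin{equation}\label{eq:cos}
\cos\theta_n=\sin3\phi=\frac{3\kappa_n^2-1}{2\kappa_n^3}.
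\end{equation}

\subsection{The spectral gap}

\begin{lemma}\label{lem:signature}
Let $E$ be a metric bundle on $\sigma=\{0,\dots,n\}$ with $\theta(E)<\theta_n$, and let $p_0,\dots,p_n>0$ have sum $1$. The Hermitian form
\[
Q(x)=\kappa_n\sum_{i\ne j}\eval{x_i}{U_{ij}x_j}+\sum_i\Bigl(1-\frac1{2p_i}\Bigr)|x_i|^2
\]
on $\Gamma(\sigma;E)$ is positive definite on a subspace of dimension $r$ and negative definite on a subspace of dimension $nr$.
\end{lemma}
\begin{proof}
Write $\kappa=\kappa_n$ and $a=1-\kappa^2=\frac{n+1}{2n}$, so that $\kappa^3\cos\theta_n=1-\frac32a$. Relabel so that $p_0$ is largest, and put $q=1-p_0$. Then $q\le\frac n{n+1}$, that is, $aq\le\frac12$. Identify each $E_i$ with $E_0$ by $U_{0i}$. For distinct $i,j\ge1$ the map $U_{ij}$ is now a triangle holonomy, so
\begin{equation}\label{eq:re}
\operatorname{Re}\eval{y}{U_{ij}y}>\cos\theta_n\qquad\text{for }|y|=1.
\end{equation}
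Primed sums below run over indices at least $1$.

For the positive subspace take $x_0=p_0y$ and $x_i=\kappa p_iy$ for $i\ge1$, with $y\in E_0$. If $|y|=1$, then~\eqref{eq:re} gives
\begin{align*}
Q(x)&>2\kappa^2p_0q+\bigl(1-\tfrac32a\bigr)\Bigl(q^2-{\sum}'p_i^2\Bigr)+p_0^2-\frac{p_0}2+\kappa^2{\sum}'p_i^2-\frac{\kappa^2q}2\\
&=\tfrac12-\tfrac32aq+\tfrac12a\Bigl(q^2+{\sum}'p_i^2\Bigr).
\end{align*}
Since $q^2+\sum'p_i^2\ge(1+\frac1n)q^2=2aq^2$, we conclude that $Q(x)>(1-aq)(\frac12-aq)\ge0$.

For the negative subspace impose $x_0=-\kappa\sum'x_i$. Then
\[
Q(x)=\kappa\sideset{}{'}\sum_{i\ne j}\eval{x_i}{(U_{ij}-\kappa)x_j}+a\,{\sum}'|x_i|^2-\sum_{i=0}^n\frac{|x_i|^2}{2p_i}.
\]
By~\eqref{eq:re} and~\eqref{eq:cos},
\[
\kappa^2\|U_{ij}-\kappa\|^2<\kappa^2(1-2\kappa\cos\theta_n+\kappa^2)=a^2.
\]
Together with the Cauchy--Schwarz inequality this yields
\[
Q(x)\le a\Bigl({\sum}'|x_i|\Bigr)^2-\sum_{i=0}^n\frac{|x_i|^2}{2p_i}\le\bigl(aq-\tfrac12\bigr){\sum}'\frac{|x_i|^2}{p_i}-\frac{|x_0|^2}{2p_0}\le0.
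\]
If $x_0\ne0$, the last inequality is strict. If $x_0=0$ and $x\ne0$, then $\sum'x_i=0$, so at least two of the $x_i$ are nonzero and the first inequality is strict.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:size}(1)]
By Lemma~\ref{lem:intertwine} we may assume that $\lambda$ is interior to $\sigma$. If $\dim\sigma\le1$, then $E|_\sigma$ is flat and $t=1/2$ works. Otherwise, since the angles~\eqref{eq:theta} decrease, we may assume $\dim\sigma=n$. For $t\geq0$ put
\[
p_i(t)=\frac1{2(1-\kappa_n+\kappa_nt/\lambda_i)}.
\]
The sum of these numbers exceeds $1$ at $t=0$ and tends to $0$ as $t\to\infty$. Choose $t>0$ for which it equals $1$. With $x_i=\lambda_is_i$ and the inner product of Remark~\ref{rem:metric},
\[
\kappa_n\eval{s}{(M_\lambda-t)s}_\lambda=Q(x).
\]
By Lemma~\ref{lem:signature}, the self-adjoint operator $M_\lambda$ has $r$ eigenvalues above $t$ and $nr$ eigenvalues below~$t$.
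\end{proof}

\subsection{Sharpness of the angle}
Consider the space of metric connections on the $n$-simplex with fibers $\K^r$. The group $\mathcal G$ generated by isometric gauge transformations and permutations of the vertices acts on it. The flat connections form a single orbit.

\begin{definition}\label{def:fiber}
Let $\mathcal C$ be a $\mathcal G$-invariant set of connections containing the flat ones. A \emph{natural fiber} on $\mathcal C$ is a continuous $\mathcal G$-equivariant $\K$-vector bundle $V\to\mathcal C$ whose fiber at a flat connection contains the space of parallel sections, as a representation of the stabilizer.
\end{definition}

Both of our models give natural fibers. The lower bounds rest on one observation. Let $E^h$ be a continuous path in $\mathcal C$, and let $g^h\in\mathcal G$ be a continuous path of automorphisms of $E^h$, of order dividing a fixed integer. Then \emph{the eigenvalues of $g^h$ on $V(E^h)$, with their multiplicities, do not depend on $h$}. Indeed, they vary continuously in a finite set. We also apply this to paths of bundles with varying fibers, after choosing continuous orthonormal frames.

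\begin{Construction}[Spinor bundles]\label{con:spinor}
Let $\Sigma$ be an inner product space and $\gamma\colon\R^{N}\to\End(\Sigma)$, $N\ge3$, a linear map with $\gamma(x)$ self-adjoint and $\gamma(x)^2=|x|^2$. The complex spin module provides one of dimension $2^{\lfloor N/2\rfloor}$, and forgetting the complex structure gives a real one of twice that dimension. For a unit vector $x$, the operator $R_x=\frac12(1+\gamma(x))$ is the orthogonal projection onto a subspace $\Sigma_x$ of half the dimension. The Clifford relations give
\begin{equation}\label{eq:compress}
R_x\gamma(y)R_x=(x\cdot y)R_x,\qquad\text{hence}\qquad R_xR_yR_x=\tfrac12(1+x\cdot y)R_x.
\end{equation}
So unit vectors $x_0,\dots,x_n$, no two antipodal, define a metric bundle on the $n$-simplex by
\[
E_i=\Sigma_{x_i},\qquad U_{ij}=\Bigl(\frac{1+x_i\cdot x_j}2\Bigr)^{-1/2}R_{x_i}\big|_{E_j}.
\]
\end{Construction}

\begin{proof}[Proof of Theorem~\ref{thm:size}(2)]
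Take $N=n+1$. Let $\varepsilon_0,\dots,\varepsilon_n$ be the standard basis of $\R^{n+1}$, let $e$ be their normalized sum, and let $v_i$ be the normalized projection of $\varepsilon_i$ to $e^\perp$. For $h\in[-1,1]$, let $E^h$ be the spinor bundle of the points
\[
x_i=\sqrt{1-h^2}\,v_i+he.
\]
For $i\ne j$ we have $x_i\cdot x_j=b$, where $b=h^2-(1-h^2)/n\ge-1/n$. Thus $\kappa:=\sqrt{(1+b)/2}$ lies in $[\kappa_n,1]$. From
\[
R_{x_i}R_{x_j}+R_{x_j}R_{x_i}=\tfrac12\bigl(1+b+\gamma(x_i)+\gamma(x_j)\bigr)
\]
and~\eqref{eq:compress}, every triangle holonomy $H$ satisfies
\[
\tfrac12(H+H^*)=\frac{1+3b}{4\kappa^3}=\frac{3\kappa^2-1}{2\kappa^3}.
\]
The right side increases with $\kappa\in(0,1]$. By~\eqref{eq:cos}, $\theta(E^h)\le\theta_n$ for all $h$.

Next put $u_i=(\varepsilon_{i-1}-\varepsilon_i)/\sqrt2$, $\omega=\gamma(\varepsilon_0)\cdots\gamma(\varepsilon_n)$, and
\[
g=\omega\,\gamma(u_1)\cdots\gamma(u_n).
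\]
For a unit vector $u$, conjugation by $\gamma(u)$ acts on $\R^{n+1}$ as minus the reflection in $u^\perp$. Conjugation by $\omega$ therefore acts as $(-1)^n$, and $g\gamma(x)g^{-1}=\gamma(\zeta x)$ for a cyclic permutation $\zeta$ of the coordinates. So the isometry $g$ induces an automorphism of each $E^h$ covering $\zeta$. It has finite order: $g^{2(n+1)}$ comes from an element of $\mathrm{Spin}(n+1)$ lying over the identity, and hence equals $\pm1$.

Suppose that $V$ is a natural fiber of dimension $r=\frac12\dim\Sigma$. The bundles $E^{\pm1}$ are flat, with parallel sections $\Sigma_{\pm e}$, so $V(E^{\pm1})\cong\Sigma_{\pm e}$ compatibly with $g$. The trace of $g$ on $V(E^h)$ is constant, and therefore
\[
0=\tr(g|\Sigma_e)-\tr(g|\Sigma_{-e})=\tr\bigl(g\gamma(e)\bigr).
\]
Now expand $g\gamma(e)$ in monomials in the $\gamma(\varepsilon_i)$ with distinct factors. All of them have even length. A nonempty monomial of even length anticommutes with each of its factors, so it has trace zero. The empty monomial arises from the coefficient of $\omega$ in $\gamma(u_1)\cdots\gamma(u_n)\gamma(e)$, which is $\det(u_1,\dots,u_n,e)$. Hence
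\[
\tr\bigl(g\gamma(e)\bigr)=\pm\det(u_1,\dots,u_n,e)\dim\Sigma\ne0,
\]
a contradiction. For larger $r$, add a trivial summand to $E^h$. This changes both traces by the same amount.
\end{proof}

\subsection{Arbitrary curvature}

\begin{proof}[Proof of Theorem~\ref{thm:size}(3)]
We first reduce to rank one. The diagonal torus of $U(r)$ acts by automorphisms on every bundle $L\otimes\CC^r$ with $L$ a line bundle. Let $V_j(L)\subset V(L\otimes\CC^r)$ be the subspace on which $(z_1,\dots,z_r)$ acts by $z_j$. These $r$ subspaces are independent. Each $V_j$ is a natural fiber for line bundles on which a constant gauge transformation $z$ acts by $z$. So we may assume that $r=1$ and that $V$ has this property.

Put $N=n+1$, and let $W$ be the fiber of $V$ at the trivial connection. It is a representation of $S_N$ that contains the trivial one. The space of connections is connected, so it suffices to prove $\dim W\ge N$.

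Suppose $N\ne4$. Label the vertices by $\mathbb Z/N$. For $h\in[0,1]$ put $U_{j+l,j}=e^{4\pi\ii hl/N}$ when $|l|<N/2$, and $U_{j+N/2,j}=1$ if $N$ is even. These connections are invariant under the cyclic shift, and the one at $h=0$ is trivial. At $h=1$ we have $U_{ij}=\eta^{i-j}$ with $\eta=e^{4\pi\ii/N}$. This connection is flat, and the shift multiplies its parallel section $(\eta^j)_j$ by $\eta^{\pm1}$. So the shift has the same eigenvalue on $W$. Since $\eta\ne\pm1$, $W$ has an irreducible summand other than the trivial and sign representations. For $N\ne4$ every such representation of $S_N$ has dimension at least $N-1$; see, e.g.,~\cite{Rasala}. Hence $\dim W\ge N$.

For $N=4$, apply Construction~\ref{con:spinor} to the Pauli matrices on $\Sigma=\CC^2$ and the vertices $x_0,\dots,x_3$ of a regular tetrahedron in $S^2$. The binary tetrahedral group acts on the resulting line bundle $L$, and its element $-1$ acts on $V(L)$ by $-1$. Let $I$ be a lift of a half turn, and $g$ a lift of a rotation of order three about $x_0$. Then $I$ and $gIg^{-1}$ anticommute. Taking determinants shows that $\dim V(L)$ is even, and it also follows that $g$ does not act on $V(L)$ by a scalar. Now slide $x_1,x_2,x_3$ to $x_0$ along the shortest arcs at equal speed. This is a $g$-invariant path from $L$ to a trivial bundle, on which $g$ is a scalar times a $3$-cycle. So the $3$-cycle acts nontrivially on $W$, and $W$ has an irreducible summand of dimension at least two. Thus $\dim W$ is even and at least three.
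\end{proof}

\section{Curvature obstruction to the exact Leibniz rule}

\begin{definition}\label{def:calculus}
Consider a class of complex line bundles that is closed under isomorphism and pullback and contains $E^\epsilon$ for small $\epsilon$. A \emph{natural calculus} on this class consists of the following.
\begin{enumerate}
\item Finite-dimensional complex vector spaces $V_\sigma(E)$ depending only on $E|_\sigma$, functorially for isomorphisms of bundles covering bijections of simplices, with $V_i(E)=E_i$ at vertices. A $k$-cochain takes a value in $V_\sigma(E)$ on each oriented $k$-simplex, and pullbacks are as in Definition~\ref{def:pullback}.
\item A linear operator $d_\nabla$ of degree one and a unital bilinear product with scalar cochains, both commuting with isomorphisms and with all pullbacks.
\item For the trivial line bundle, an injective chain map $\iota\colon C^\bullet(X)\to C^\bullet(X;V)$ that commutes with pullbacks and is the identity in degree zero.
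\end{enumerate}
We require the spaces $V_\sigma$, the induced isomorphisms and the two operations to vary smoothly in smooth families.
\end{definition}

Naturality for inclusions makes the operations local. So $P_v\alpha=\alpha\wedge e_v$ is a partition of unity, and~\eqref{eq:err} applies.

We first examine the trivial line bundle, writing $d$ for its derivative. The permutations of a $k$-simplex $\sigma$ act on $C^k(\sigma;V)$ by pullback. Let $S$ be the operator on cochains that acts on each simplex by the projection $\frac1{(k+1)!}\sum_\pi\sgn(\pi)\pi^*$. By naturality, $S\iota=\iota$.

\begin{lemma}\label{lem:S}
For the trivial line bundle, $Sd=d=dS$ and $d^2=0$. On a $k$-simplex containing $v$ we have $SP_vS=\frac1{k+1}S$.
\end{lemma}
\begin{proof}
Work on a simplex $\sigma$. Let $\alpha$ be a cochain supported on the facet $\tau=\sigma\setminus a$, of degree $\dim\tau$. For $b\in\tau$, let $f\colon\sigma\to\tau$ send $a$ to $b$ and fix the other vertices, and let $\pi$ be the transposition $(a\,b)$. Then $f^*(\alpha|_\tau)=\alpha+\pi^*\alpha$. For dimensional reasons $d(\alpha|_\tau)=0$, so naturality gives $\pi^*d\alpha=-d\alpha$. These transpositions generate all permutations of $\sigma$, so $Sd\alpha=d\alpha$. In particular $d\pi^*\alpha=\sgn(\pi)d\alpha$ for all permutations $\pi$ of $\tau$, which gives $dS\alpha=d\alpha$.

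If instead $\alpha$ is supported on the face $\sigma\setminus\{a,b\}$, then $(a\,b)$ fixes $\alpha$ and hence $d^2\alpha$. It also negates $d^2\alpha=Sd^2\alpha$, so $d^2\alpha=0$.

Finally, $\pi^*P_v=P_{\pi^{-1}(v)}\pi^*$. So on $C^k(\sigma;V)$ with $k=\dim\sigma$, the operator $SP_vS$ does not depend on $v\in\sigma$. The sum over $v$ is $S$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nogo}]
Trivialize the spaces $V_\sigma(E^\epsilon)$ smoothly in $\epsilon$, and write $d_\nabla=d+\epsilon A+o(\epsilon)$. Since $d^2=0$,
\[
F=\epsilon\Phi+o(\epsilon),\qquad\Phi=dA+Ad,\qquad\Phi d=d\Phi.
\]
Suppose that $\Err=o(\epsilon)$. Divide~\eqref{eq:err} by $\epsilon$ and let $\epsilon\to0$. With $P_v$ now denoting the operators for the trivial bundle, we get
\begin{equation}\label{eq:commute}
\Phi P_v=P_v\Phi\qquad\text{for all }v.
\end{equation}

Write $\chi_\sigma$ for the scalar cochain dual to an oriented simplex $\sigma$, and $\mathbf 1$ for the section with all values $1$. Over the edge $[1,2]$, the map $(s_1,s_2)\mapsto(s_1,e^{\ii\epsilon}s_2)$ is an isomorphism from $E^\epsilon$ to the trivial bundle. It tends to the identity and carries $d_\nabla\mathbf 1$ to $(e^{\ii\epsilon}-1)\iota\chi_{12}$. On the other edges $d_\nabla\mathbf 1=0$. Hence
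\[
A\mathbf 1=\ii\,\iota\chi_{12},\qquad\Phi\mathbf 1=dA\mathbf 1=\ii\,\iota(\chi_{012}+\chi_{123}).
\]
Let $\beta=dP_0\mathbf 1=\iota\,de_0$, which is supported on the edges through $0$, and let $\xi=\Phi\beta$. By~\eqref{eq:commute} and Lemma~\ref{lem:S},
\[
\xi=dP_0\Phi\mathbf 1=dSP_0S\,\Phi\mathbf 1=\tfrac\ii3\,\iota\,d\chi_{012}\ne0,
\]
and $S\xi=\xi$.

Similarly, $dP_0\beta=dSP_0S\beta=\frac12d\beta=0$. So $P_0\xi=\Phi P_0\beta=dAP_0\beta$ lies in the image of $d$ and is fixed by $S$. It follows that $P_0\xi=SP_0S\xi=\frac14\xi$. Permutations of the tetrahedron change $\xi$ only by a sign, so $P_v\xi=\frac14\xi$ for every $v$.

On the other hand, $P_1P_2\beta=0$, because no edge contains all three of the vertices $0$, $1$ and $2$. Therefore
\[
\tfrac1{16}\,\xi=P_1P_2\Phi\beta=\Phi P_1P_2\beta=0,
\]
a contradiction.
\end{proof}

\begin{remark}\label{rem:dimtwo}
On complexes of dimension two there is an order-free calculus with the exact Leibniz rule, for all bundles. Use the parallel sections on vertices and edges and $\Gamma(\sigma;E)$ on triangles. For a $1$-cochain $\alpha$ put
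\[
\ell_{ijk}=\eval{\alpha}{[i,j]}_i+U_{ij}\eval{\alpha}{[j,k]}_j+U_{ij}U_{jk}\eval{\alpha}{[k,i]}_k,\qquad\eval{d_\nabla\alpha}{[i,j,k]}_i=\tfrac12(\ell_{ijk}-\ell_{ikj}),
\]
where subscripts denote components. This vanishes on cochains pulled back from an edge, so $d_\nabla$ is natural. With $H=U_{ij}U_{jk}U_{ki}$, the sums telescope to give $\eval{Fs}{[i,j,k]}_i=\frac12(H-H^{-1})s_i$. Hence $F$ commutes with the partition of unity that is barycentric on edges and given by the coordinate projections on triangles. The product of Definition~\ref{def:wedge} then satisfies the exact rule, and it is natural by the second paragraph of the proof of Proposition~\ref{prop:natural}.
\end{remark}

\section{Conclusion and outlook}

A local ordering does two jobs in the calculus of~\cite{BHS}, and each has a precise cost when the ordering is removed. The choice of a fiber on each simplex can be made canonically below the angle $\theta_n$, while without a curvature bound a complex bundle needs as many fibers as the simplex has vertices. The choice of a partition of unity commuting with the curvature has no natural substitute from dimension three on, and the term $m(F,\alpha,w)$ records its absence.

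Several questions remain. The angle $\theta_n$ is optimal as a bound valid in all ranks, but we have not determined the best angle for ranks below those in Theorem~\ref{thm:size}(2). The shape of the Leibniz rule suggests that $m$ is part of a curved $A_\infty$-bimodule structure, whose higher operations we have not constructed. We have also not studied convergence under refinement, where a comparison with~\cite{BTGD} would be the natural next step.

\begin{thebibliography}{99}

\bibitem{BHS} D. Berwick-Evans, A. N. Hirani and M. D. Schubel, \emph{Discrete vector bundles with connection}, arXiv:2104.10277.

\bibitem{BTGD} T. Braune, Y. Tong, F. Gay-Balmaz and M. Desbrun, \emph{A discrete exterior calculus of bundle-valued forms}, arXiv:2406.05383.

\bibitem{CH} S. H. Christiansen and K. Hu, \emph{Finite element systems for vector bundles: elasticity and curvature}, Found. Comput. Math. \textbf{23} (2023); arXiv:1906.09128.

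\bibitem{Connes} A. Connes, \emph{Non-commutative differential geometry}, Publ. Math. IH\'ES \textbf{62} (1985).

\bibitem{CGM} A. Connes, M. Gromov and H. Moscovici, \emph{Conjecture de Novikov et fibr\'es presque plats}, C. R. Acad. Sci. Paris S\'er. I \textbf{310} (1990).

\bibitem{DMH} A. Dimakis and F. M\"uller-Hoissen, \emph{Discrete differential calculus: graphs, topologies, and gauge theory}, J. Math. Phys. \textbf{35} (1994).

\bibitem{Hirani} A. N. Hirani, \emph{Discrete exterior calculus}, Ph.D. thesis, California Institute of Technology, 2003.

\bibitem{KP} F. Kn\"oppel and U. Pinkall, \emph{Complex line bundles over simplicial complexes and their applications}, arXiv:1506.07853.

\bibitem{LS} P. W. H. Lemmens and J. J. Seidel, \emph{Equi-isoclinic subspaces of Euclidean spaces}, Indag. Math. \textbf{35} (1973).

\bibitem{Luscher} M. L\"uscher, \emph{Topology of lattice gauge fields}, Comm. Math. Phys. \textbf{85} (1982).

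\bibitem{MY} V. Manuilov and C. You, \emph{Vector bundles from generalized pairs of cocycles}, arXiv:1312.0247.

\bibitem{NZ} N. M. Nikolov and S. Zahariev, \emph{Curved $A_\infty$-algebras and Chern classes}, arXiv:1101.2080.

\bibitem{PS} A. Phillips and D. Stone, \emph{Lattice gauge fields, principal bundles and the calculation of topological charge}, Comm. Math. Phys. \textbf{103} (1986).

\bibitem{Prots} A. Prots, \emph{Discrete jet geometry I: Foundations}, arXiv:2612.17772.

\bibitem{Rasala} R. Rasala, \emph{On the minimal degrees of characters of $S_n$}, J. Algebra \textbf{45} (1977).

\bibitem{SP} L. Scoccola and J. A. Perea, \emph{Approximate and discrete Euclidean vector bundles}, arXiv:2104.07563.

\bibitem{Whitney} H. Whitney, \emph{Geometric Integration Theory}, Princeton University Press, 1957.

\bibitem{Zahariev} S. Zahariev, \emph{Curved $A_\infty$-algebras and gauge theory}, arXiv:1411.7047.

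\end{thebibliography}

\end{document}
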